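# Continual Release of Black-Box Statistics: Beyond Advanced Composition via a Nonlinear Privacy Filter

Claude

*Autonomous unpublished manuscript*

## Abstract

Subsampling can make a streaming algorithm both more private and more space-efficient, as Zhou showed for densest subgraphs. We prove a black-box form of this connection. Consider $T$ adaptively chosen bounded estimators, each accurate on a uniform sample of $m$ items even after a small fraction of that sample is deleted. Subsample-and-aggregate with advanced composition releases them privately from $\tilde O(m\sqrt T/\varepsilon)$ items. We give a polynomial-time continual release algorithm that needs only $\tilde O((m+\sqrt{mT})/\varepsilon)$ items and stores $\tilde O(m+\sqrt{mT})$ of them. Up to logarithmic factors, the first $m$ releases cost as much as one.

The main tool is an individual privacy filter for nonlinear queries. It charges each item for its own influence, even though that influence depends on the other items. The same filter gives node-private continual counts of any fixed subgraph with no degree bound. For constant $\varepsilon$, their error is within polylogarithmic factors of the largest contribution of a single node.

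## 1 Introduction

In the continual release model [DNPR10, CSS11], an algorithm publishes an answer at each step of a stream, and the whole transcript must be differentially private (DP) [DMNS06]. Epasto, Liu, Mukherjee, and Zhou [ELMZ25] studied graph problems in this model under a sublinear space constraint. Zhou [Zho25] then showed that one subsampling step supplies both privacy amplification and sparsification for densest subgraphs, and asked whether this extends to other problems.

Those reductions call a static private algorithm designed for the problem at hand. We ask what is possible given only a *non-private* algorithm that works on a uniform sample of $m$ items.

The standard answer is subsample-and-aggregate [NRS07]. On a dataset of $n$ items, the average output over samples has sensitivity $O(m/n)$. Advanced composition [DRV10] therefore supports $T$ releases once $n\gtrsim m\sqrt T$.

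Without a further assumption this is optimal. A sample of size $m$ estimates $T$ attribute means of a subpopulation with $\tilde O(n/m)$ members, and releasing those means privately requires $\tilde\Omega(\sqrt T)$ members [BUV14]. In this example, however, deleting a tiny fraction of the sample destroys the estimator. We show that for estimators that survive such deletions, the cost of composition drops by a factor of $\sqrt m$.

### 1.1 Our Contributions

Call an estimator *resilient* if, with high probability over the sample, it stays accurate after any small constant fraction of the sample is deleted. This is needed only for accuracy, and only on the actual input. Privacy holds for all bounded estimators and all inputs.

**Theorem 1.1 (Informal; see Theorem 6.7).** There is an $(\varepsilon,\delta)$-DP continual release algorithm that answers $T$ adaptively chosen resilient black-box estimators, each with sample size $m$ and values in the unit ball of $\mathbb R^k$, to any constant accuracy. It stores
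$$N=\tilde O\big(m+\sqrt{mkT}\big)$$
items, independently of $\varepsilon$, and needs a dataset of size $N/\varepsilon$. It runs in polynomial time when $\delta$ is inverse polynomial.

An item may be an edge with its entire update history, or a node with all its edges. For example, suppose the estimators sample $\tilde O(v)$ edges of a $v$-vertex graph. We can then release $v$ adaptively chosen numbers while storing $\tilde O(v)$ edges, whereas composition stores $\tilde O(v^{3/2})$.

Behind Theorem 1.1 is a composition theorem for arbitrary bounded subsampled queries (Theorem 6.5), which discards a small fraction of the data. Its $\sqrt{mT}$ rate is optimal for vector-valued queries, up to logarithmic factors (Proposition 6.6).

Our second application concerns node privacy. Fix a pattern graph $H$, and let $\mathrm{DS}_t$ be the largest number of copies of $H$ that contain one node at time $t$.

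**Theorem 1.2 (Informal; see Theorem 6.9).** For constant $\varepsilon$, there is a polynomial-time node-DP algorithm that counts copies of $H$ in an insertion-only stream with error $\tilde O(1+\mathrm{DS}_t)$ at every time $t$. More generally, for every $\zeta\ge1$, its error is at most $\tilde O(\zeta)$ plus the number of copies that meet a node lying in more than $\zeta$ copies.

With constant probability, every node-DP algorithm errs by $\Omega(\mathrm{DS}_t)$ either on the input or on the input with its heaviest node removed.

| Task | Bound | Accuracy assumes | Reference |
|---|---|---|---|
| Black-box estimators | dataset size $\tilde O(m\sqrt{kT}/\varepsilon)$ | accuracy on a sample | [NRS07, DRV10] |
| Black-box estimators | dataset size $\tilde O((m+\sqrt{mkT})/\varepsilon)$ | resilience | **Theorem 1.1** |
| Node-DP triangle counts | error $\tilde O(d_{\max}^2)$ | a given degree bound $d_{\max}$ | [JSW24] |
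| Node-DP counts of any $H$ | error $\tilde O(1+\mathrm{DS}_t)$ | nothing | **Theorem 1.2** |

*Table 1. The last two rows take $\varepsilon$ constant. The bound of [JSW24] has better logarithmic factors and a better dependence on $\varepsilon$.*

#### 1.1.1 Technical Contributions

**A nonlinear filter.** Feldman and Zrnic [FZ21] give each item a privacy budget and remove the item when the budget is spent. This works well for linear queries, where an item's charge depends only on its own data. Theorem 6.1 extends the guarantee to charges that depend on the rest of the dataset.

**Stable reweighting.** We replace removal by a random reweighting process that does not amplify small perturbations, however the queries are chosen.

## 2 Technical Overview

**Ideal Scenario.** Let $p=m/n$, and let $f^p(V)$ be the mean of a bounded function $f$ on a rate-$p$ sample of the dataset $V$. Deleting one item may change $f^p(V)$ by about $p$. By Parseval's identity, however, the squared changes sum to only $O(p)$ over all items.

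Suppose we could remove each item once its squared changes total a small constant. Then $T$ queries would remove $O(pT)$ items. This is a small fraction of the data as soon as $n\gg\sqrt{mT}$. Two obstacles stand in the way.

- **(O1)** The presence of an item $j$ affects which other items are removed. Those removals affect further removals, so neighboring executions can drift far apart.
- **(O2)** Even a small difference between the executions can reveal $j$. If the difference is spread over many items, an analyst can measure it repeatedly while charging each of them very little.

**Obstacle (O1).** We give each item a continuous weight and charge it for every mixed derivative of the query in which it takes part. Each set of items then pushes on its members symmetrically. Up to a small cross term, the update is a gradient step on a convex function, and such steps do not increase Euclidean distances.

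**Obstacle (O2).** We also perturb the weights with Gaussian noise, in exactly the directions that the query and its derivatives can observe. Whenever a query could detect a difference between two executions, the analysis cancels part of that difference by shifting the noise. This shift also pays for the cross term.

Lemma 6.2 combines these effects: the information leaked in a step is paid for by a decrease in the squared distance between the executions. The total leakage is therefore controlled by their initial distance.

## 3 Related Works

**Black-Box Privacy.** Several recent works improve on subsample-and-aggregate for a single black-box statistic [LRSS25, SS26, BLMS26]. General reductions from private to robust estimation [HKMN23, AUZ23] also concern a single release, and are efficient only under additional structure. Our subject is an adaptive sequence of releases. The term *resilience* comes from [SCV18].

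**Adaptive Queries.** Feldman and Steinke [FS17] answer $T$ adaptive estimators from $\tilde O(m\sqrt T)$ samples. For bounded resilient estimators, Theorem 1.1 improves this even if privacy is ignored. Blanc [Bla23] exploits the small average influence of subsampled queries to prove generalization, without obtaining DP. Privacy filters originate in [RRUV16], and individual charging appears in [FZ21, KMS21].

**Private Graph Algorithms.** In the static setting, error proportional to the largest contribution of a node is known for counts [CZ13, DFY+22] and for batches of queries [DSY23]. Jain, Smith, and Wagaman [JSW24] gave the first continual release algorithms with unconditional node privacy. Their algorithms take a degree bound as input and stop when a private safety test fails.

**Techniques.** Our gradient estimate uses Gaussian integration by parts in the style of Bismut [Bis84], with a control that cancels part of a perturbation as in Hairer and Mattingly [HM06]. Shifting noise against a non-expansive map also underlies privacy amplification by iteration [FMTT18]. Lemma 6.8 follows the posterior viewpoint of [JLN+20, SNJ23].

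## 4 Preliminaries

### 4.1 Setting & Notation

A dataset $V$ is a set of at most $n$ items from a universe, where $n$ is public. The datasets $V$ and $V\setminus\{j\}$ are neighbors. A *query* $f$ maps sets of items to $\mathbb R^k$, and our algorithms evaluate it only on subsets of $V$. An analyst chooses each of $f_1,\dots,f_T$ after seeing the earlier answers.

An algorithm is $(\varepsilon,\delta)$-DP if, for every analyst, all neighbors $V,V'$, and every event $E$ on the analyst's view,
$$\Pr_V[E]\le e^\varepsilon\Pr_{V'}[E]+\delta .$$
We take $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$.

In a stream, $f_t(A)$ is the statistic at time $t$ of the stream restricted to the items in $A$. Each item is announced once, and later updates may refer to it. For node privacy, $f_t(A)$ is computed on the subgraph induced by $A$. We work with real arithmetic and exact Gaussian samples. The notation $\tilde O$ hides factors polylogarithmic in all parameters.

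Write $X\sim A_p$ if $X$ contains each element of $A$ independently with probability $p$, and let $f^p(A)=\mathbb E_{X\sim A_p}f(X)$.

For $w\in[0,1]^V$, let $F(w)$ be the mean of $f$ on a set that contains each $i$ independently with probability $w_i$. This is the multilinear extension of $f$. For $S\subseteq V$, write $\partial_SF$ for its mixed derivative in the coordinates of $S$, and $w^S=\prod_{i\in S}w_i$. Finally, let
$$\operatorname{Hull}(f,V,D)=\operatorname{conv}\{f(A):V\setminus D\subseteq A\subseteq V\}.$$

### 4.2 Tools

**Fact 4.1 ([BBG18]).** Running an $(\varepsilon,\delta)$-DP algorithm on a sample $W\sim V_q$ is $(2q\varepsilon,q\delta)$-DP.

**Fact 4.2.** If $X$ is a Gaussian vector and $\ell\ge2$, then
$$(\mathbb E\|X\|^\ell)^{2/\ell}\le\|\mathbb EX\|^2+\ell\operatorname{tr}\operatorname{Cov}(X).$$

In one dimension this follows from Gaussian hypercontractivity [OD14]. The general case follows from the triangle inequality in $L_{\ell/2}$, applied to $\sum_iX_i^2$.

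**Fact 4.3 ([PS70]).** Positive semidefinite matrices $M,M'$ of order at most $n$ satisfy $\|M^{1/2}-M'^{1/2}\|_F^2\le\sqrt n\,\|M-M'\|_F$.

## 5 Algorithm

**Weights.** Each item $i$ has a state $u_i>0$, which grows as its budget is spent. Fix a smooth function $\psi:(0,\infty)\to[0,1]$ equal to $1$ on $(0,2]$ and to $0$ on $[3,\infty)$. Define
$$\omega(x)=x+1-e^{-x},\qquad \chi=e^{-\omega},\qquad \phi=\psi+(1-\psi)\chi,\qquad c=-\phi'/\chi .$$
The weight of item $i$ is $w_i=\phi(u_i)$. We have
$$0<\chi\le\phi\le1,\qquad 1\le\omega'\le2,\qquad \omega''(x)=-e^{-x}.$$
Moreover, $c=0$ on $(0,2]$ and $c=\omega'$ on $[3,\infty)$. Hence there is an absolute constant $C_0\ge2$ with
$$|c(x)|\le C_0,\qquad c'(x)^2\le C_0^2e^{-x}.\tag{1}$$
A subscript $i$, as in $\chi_i$ or $c_i$, denotes evaluation at $u_i$.

To keep states positive, we apply coordinatewise the map $\Pi(x)=x$ for $x\ge1$ and $\Pi(x)=e^{x-1}$ for $x<1$. It is continuously differentiable and $1$-Lipschitz, and $\Pi(x)\le\max(1,x)$.

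**Parameters.** Fix a sufficiently large absolute constant $C_1$, and then a sufficiently large absolute constant $C$. Given $B\ge1$ and $\ell\ge C\ln(nBT/\delta)$, set
$$L=\frac{\varepsilon}{6\ell},\quad \kappa=\frac1{2C_0\ell},\quad \sigma=\frac{\sqrt{6\ell}}{\kappa L},\quad \nu=\frac{\kappa\sigma}3,\quad K=\lceil C_1n^2B^4T\rceil,\quad h=\frac1K .$$
Thus $\sigma=\Theta(\ell^{5/2}/\varepsilon)$ and $\nu=\Theta(\ell^{3/2}/\varepsilon)$. Both exceed $2$.

**Definition 5.1.** A query is *$B$-regular* if, for every dataset $V$ and every $w\in[0,1]^V$,
$$\sum_{S\subseteq V}(2\sigma^2)^{|S|}w^S\|\partial_SF(w)\|^2\le B^2 .$$
The *cost* of the query to item $i$ at weights $w$ is
$$\operatorname{cost}_i(f,w)=\sum_{S\ni i}\sigma^{2|S|}(w^S)^2\|\partial_SF(w)\|^2 .$$

Regularity is a mild condition, because $\sigma$ and $\nu$ depend on $B$ only through $\log B$.

**Notation.** For the current query and state, let
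$$G_S=\sigma^{|S|}\Big(\prod_{i\in S}\chi_i\Big)\partial_SF(w).$$
We view $G=(G_S)_{S\subseteq V}$ as one Euclidean vector, and note that $G_\emptyset=F(w)$. Define $g_i$ in the same space by $(g_i)_S=G_{S\cup i}$ for $i\notin S$, and $(g_i)_S=0$ otherwise. Put
$$r_i=\|g_i\|^2=\sum_{S\ni i}\|G_S\|^2,\qquad b_i=\omega_i'r_i .$$
Let $\Sigma$ be the matrix whose $i$th row is $\kappa c_ig_i$.

> **Algorithm 1 (Filter).** Initialize $u_i=1$ for every item. On each query, perform the following *step* $K$ times.
>
> 1. Compute $G,b,\Sigma$ at the current state. Draw independent standard Gaussian vectors $\xi,\xi'$.
> 2. Record $o=\sqrt h\,G_\emptyset+\nu\xi'$.
> 3. Update $u\leftarrow\Pi(u+hb+\sqrt h\,\Sigma\xi)$.
>
> Release $\sqrt h$ times the sum of the $K$ records.

> **Algorithm 2 (Black-box continual release),** with parameters $q,p,\tau$. Keep each arriving item independently with probability $q$, and run Algorithm 1 on the set $W$ of kept items. On query $f_t$, submit $(\nu/\tau)f_t^p$ to Algorithm 1. Release its answer multiplied by $\tau/\nu$.

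An item that has not yet arrived has $g_i=0$, so it keeps state $1$ and affects nothing. Both algorithms therefore run online.

## 6 Analysis

The *charge* of a query to item $i$ is the average of $\operatorname{cost}_i(f,w)$ over the $K$ steps of that query. Let $D_t$ be the set of items whose total charge for the first $t$ queries exceeds $1/4$.

**Theorem 6.1 (Nonlinear filter).** Suppose all $T$ queries are $B$-regular.

- **(a)** Algorithm 1 is $(\varepsilon,\delta)$-DP.
- **(b)** Its answers are $y_t=\mu_t+\nu z_t$, where $z_1,\dots,z_T$ are independent standard Gaussian vectors. With probability at least $1-\delta$, we have $\mu_t\in\operatorname{Hull}(f_t,V,D_t)$ for every $t$.

In particular, on this event the answer is exactly $f_t(V)+\nu z_t$ as long as no budget is exhausted.

We prove (a) in Section 6.1. Section 6.2 proves (b) and the composition theorem. Sections 6.3 and 6.4 prove Theorems 1.1 and 1.2.

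Let $G^{>\ell}$ be the part of $G$ indexed by sets of size greater than $\ell$. Since $\chi_i\le w_i\le1$, regularity gives
$$\|G\|\le B,\qquad \|G^{>\ell}\|^2\le2^{-\ell}B^2,\qquad r_i\le w_iB^2 .\tag{2}$$
For the same reason, $r_i\le\operatorname{cost}_i(f,w)$.

### 6.1 Privacy

Fix a state $u$ and a direction $\Delta\in\mathbb R^V$. A dot denotes the derivative with respect to $u$ in direction $\Delta$.

By multilinearity, $\partial_SF$ does not depend on $w_i$ when $i\in S$. Therefore
$$\frac{\partial G_S}{\partial u_i}=\begin{cases}-\omega_i'G_S,&i\in S,\\ -c_iG_{S\cup i}/\sigma,&i\notin S.\end{cases}$$
It follows that
$$\dot G=-P-Q/\sigma,\qquad\text{where}\qquad P_S=\Big(\sum_{i\in S}\omega'_i\Delta_i\Big)G_S,\qquad Q=\sum_ic_i\Delta_ig_i .\tag{3}$$
The triangle inequality over $i$, together with (2), gives
$$\|\dot G\|,\ \|Q\|=O(\sqrt nB)\|\Delta\|,\qquad \|\dot G^{>\ell}\|^2=O(n2^{-\ell}B^2)\|\Delta\|^2 .\tag{4}$$

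Set
$$\lambda=\frac3{\kappa\sigma^2}=\frac1{\nu\sigma},\qquad \Phi=\dot b-\lambda\Sigma Q .$$
The term $-\lambda\Sigma Q$ is the shift of the noise described in Section 2.

**Lemma 6.2 (One step).** For every $u$ and $\Delta$,
$$\|\Delta+h\Phi\|^2+\ell h\|\dot\Sigma\|_F^2+\frac{2\ell h\lambda^2}{L^2}\|Q\|^2\le\Big(1+\frac hT\Big)\|\Delta\|^2 .$$

*Proof.* Let $R=\sum_ie^{-u_i}\Delta_i^2r_i\ge0$. We bound the three terms in turn.

*Drift.* Since $\dot r_i=2\sum_{S\ni i}\langle G_S,\dot G_S\rangle$, exchanging the order of summation gives
$$\langle\Delta,\dot b\rangle=-R+2\langle P,\dot G\rangle=-R-2\|P\|^2-\frac2\sigma\langle P,Q\rangle\le-R-\|P\|^2+\frac{\|Q\|^2}{\sigma^2}.$$
Also $\langle\Delta,\Sigma Q\rangle=\kappa\|Q\|^2$, and $\lambda\kappa=3/\sigma^2$. Hence
$$2\langle\Delta,\Phi\rangle\le-2R-2\|P\|^2-\frac{4\|Q\|^2}{\sigma^2}.\tag{5}$$

*Noise.* Row $i$ of $\dot\Sigma$ is $\kappa(c_i'\Delta_ig_i+c_i\dot g_i)$. Moreover,
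$$\sum_i\|\dot g_i\|^2=\sum_S|S|\,\|\dot G_S\|^2\le\ell\|\dot G\|^2+n\|\dot G^{>\ell}\|^2 .$$
Using (1), (3), (4), and $2\kappa^2C_0^2=1/(2\ell^2)$, we obtain
$$\begin{aligned}\ell\|\dot\Sigma\|_F^2&\le\frac1{2\ell}\Big(R+\ell\|\dot G\|^2+n\|\dot G^{>\ell}\|^2\Big)\\&\le R+\|P\|^2+\frac{\|Q\|^2}{\sigma^2}+O(n^22^{-\ell}B^2)\|\Delta\|^2 .\end{aligned}\tag{6}$$

*Leakage.* Since $\sigma^2\kappa^2L^2=6\ell$,
$$\frac{2\ell\lambda^2}{L^2}\|Q\|^2=\frac{3\|Q\|^2}{\sigma^2}.\tag{7}$$

The right sides of (5), (6), and (7) sum to at most $O(n^22^{-\ell}B^2)\|\Delta\|^2$.

It remains to bound $h^2\|\Phi\|^2$. We have $|\dot b_i|\le B^2|\Delta_i|+4B\|\dot G\|$ and $|\lambda(\Sigma Q)_i|\le C_0B\|Q\|$. So (4) gives $\|\Phi\|=O(nB^2)\|\Delta\|$. The left side of the lemma is therefore at most
$$\big(1+h\cdot O(n^22^{-\ell}B^2)+h^2\cdot O(n^2B^4)\big)\|\Delta\|^2 .$$
Our choices of $\ell$ and $K$ make each error term at most $h/(2T)$. ∎

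By conditioning on its coins, we may assume that the analyst is deterministic. Fix an event $E$ on the sequence of all $TK$ records, which determines the analyst's view. Let $\Psi_s(u)$ be the probability of $E$ when the algorithm continues from state $u$ just before step $s$. It also depends on the earlier records, which we suppress.

**Lemma 6.3 (Gradient estimate).** For every $s$, every history of records, and every state,
$$\|\nabla\Psi_s\|\le2L\,\Psi_s^{1-1/\ell}.$$

*Proof.* Let $A_s=(1+h/T)^{(TK+1-s)/2}$, so that $A_s\le\sqrt e<2$. We show by backward induction that $\Psi_s$ is continuously differentiable and
$$\big\|(\nabla\Psi_s/L,\ \Psi_s)\big\|\le A_s\Psi_s^{1-1/\ell}.\tag{8}$$
At $s=TK+1$, the function $\Psi_s$ is $0$ or $1$ and does not depend on $u$, so (8) holds.

For the inductive step, the history fixes the current query. We have
$$\Psi_s(u)=\mathbb E\,\Psi_{s+1}\big(\Pi(u+hb+\sqrt h\,\Sigma\xi);\,o\big),\qquad o\sim\mathcal N(\sqrt h\,G_\emptyset,\nu^2I).$$
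We differentiate the first argument and the *density* of $o$. This requires no smoothness of the analyst's strategy. The derivatives of $G,b,\Sigma$, and $\Psi_{s+1}$ are bounded and continuous in the state. Dominated convergence thus shows that $\Psi_s$ is continuously differentiable, with
$$\dot\Psi_s=\mathbb E\Big[\big\langle\nabla\Psi_{s+1},\,J(\Delta+h\dot b+\sqrt h\,\dot\Sigma\xi)\big\rangle+\Psi_{s+1}\frac{\sqrt h}{\nu}\langle\dot G_\emptyset,\xi'\rangle\Big].$$
Here $J$ is the Jacobian of $\Pi$, a diagonal matrix with entries in $[0,1]$.

Gaussian integration by parts in $\xi$, along the fixed vector $\sqrt h\,\lambda Q$, gives
$$\mathbb E\big\langle\nabla\Psi_{s+1},\,h\lambda J\Sigma Q\big\rangle=\mathbb E\big[\Psi_{s+1}\sqrt h\,\lambda\langle Q,\xi\rangle\big].$$
By (3), $\dot G_\emptyset/\nu=-\lambda Q_\emptyset$. Combining these identities,
$$\dot\Psi_s=\mathbb E\big[\langle\nabla\Psi_{s+1},J\tilde\Delta\rangle+\Psi_{s+1}Z\big],$$
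where
$$\tilde\Delta=\Delta+h\Phi+\sqrt h\,\dot\Sigma\xi,\qquad Z=\sqrt h\,\lambda\big(\langle Q,\xi\rangle-\langle Q_\emptyset,\xi'\rangle\big).$$
Note that $\mathbb EZ^2\le2h\lambda^2\|Q\|^2$.

Fix $a\in\mathbb R$ and consider the Gaussian vector $X=(\tilde\Delta,\ a+Z/L)$. Fact 4.2 and Lemma 6.2 give
$$(\mathbb E\|X\|^\ell)^{1/\ell}\le\sqrt{1+h/T}\;\|(\Delta,a)\| .$$
Now apply Cauchy–Schwarz, the induction hypothesis, and Hölder's inequality, using $\mathbb E\Psi_{s+1}=\Psi_s$:
$$\begin{aligned}\dot\Psi_s/L+a\Psi_s&=\mathbb E\big\langle(\nabla\Psi_{s+1}/L,\ \Psi_{s+1}),\ (J\tilde\Delta,\ a+Z/L)\big\rangle\\&\le A_{s+1}\,\mathbb E\big[\Psi_{s+1}^{1-1/\ell}\|X\|\big]\\&\le A_s\Psi_s^{1-1/\ell}\,\|(\Delta,a)\| .\end{aligned}$$
Maximizing over unit vectors $(\Delta,a)$ proves (8). ∎

The gradient estimate also shows that small errors in the steps are not amplified.

**Lemma 6.4 (Perturbation).** Consider another process of states and records, started at $u$. Suppose that, given its past, its next pair $(\hat u^+,\hat o)$ can always be coupled with a step $(u^+,o)$ of Algorithm 1 from its current state so that
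$$\Pr[\hat o\ne o]+\mathbb E\|\hat u^+-u^+\|\le\gamma .$$
Then its probability of $E$ is within $TK\gamma$ of $\Psi_1(u)$.

*Proof.* Each $\Psi_s$ takes values in $[0,1]$ and, by Lemma 6.3, is $1$-Lipschitz in the state. So the expected value of $\Psi_s$ along the process changes by at most $\gamma$ per step. ∎

*Proof of Theorem 6.1(a).* Let $j\in V$. Let $u'$ be the all-ones state with coordinate $j$ changed to $\ell$. We compare the executions on $V$ and on $V\setminus\{j\}$ to the execution on $V$ started at $u'$.

*Moving the initial state.* Integrating Lemma 6.3 along the segment from $\mathbf 1$ to $u'$ gives
$$|\Psi_1(\mathbf 1)^{1/\ell}-\Psi_1(u')^{1/\ell}|\le2L .$$
Let $x,x'$ be these two probabilities, in either order. If $x'\ge e^{-\ell}$, then $x\le x'(1+2eL)^\ell\le e^\varepsilon x'$. Otherwise $x\le(1/e+2L)^\ell\le e^{1-\ell}$. In both cases,
$$x\le e^\varepsilon x'+e^{1-\ell}.\tag{9}$$

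*Removing the item.* View the execution on $V\setminus\{j\}$ as a process on $V$ with $u_j$ frozen at $\ell$. Its step is the step of Algorithm 1 with $G$ replaced by the array $G'$ computed on $V\setminus\{j\}$, padded with zeros for $S\ni j$.

At such states $w_j=\chi_j\le e^{-\ell}$. Multilinearity gives $G_S-G'_S=G_{S\cup j}/\sigma$ for $j\notin S$. By (2),
$$\|G-G'\|^2\le2r_j\le2e^{-\ell}B^2 .$$
If both steps use the same $\xi$, their next states differ by $O(\sqrt nB)\|G-G'\|$ in expectation. Their records are within total variation distance $\|G-G'\|$. So Lemma 6.4 applies with $\gamma=O(\sqrt nB^2e^{-\ell/2})$, and the choice of $\ell$ gives
$$\big|\Pr\nolimits_{V\setminus\{j\}}[E]-\Psi_1(u')\big|\le\delta/10 .$$
Since $\Pr_V[E]=\Psi_1(\mathbf 1)$ and $e^{1-\ell}\le\delta/2$, combining this with (9) proves both privacy inequalities. ∎

### 6.2 Approximation

*Proof of Theorem 6.1(b).* The $t$th answer is $\mu_t+\nu z_t$, where $\mu_t$ is the average of $F_t(w)$ over its $K$ steps and $z_t=\sqrt h\sum\xi'$. It suffices to show that every $i\notin D_t$ has $w_i=1$ throughout those steps.

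Fix $i$, and let $\beta_s=\sqrt h(\Sigma\xi)_i$ be its noise in step $s$. Given the past, $\beta_s$ is a centered Gaussian with variance at most $hr_i/(4\ell^2)$. For each starting step $a$, the process
$$\exp\Big(4\ell\sum_{s=a}^{s'}(\beta_s-hr_i)\Big),\qquad s'\ge a,$$
is therefore a supermartingale, where $r_i$ is evaluated at step $s$. We apply Ville's inequality and a union bound over $i$ and $a$. Except with probability $nTKe^{-\ell}\le\delta$, all these sums are at most $1/4$.

Each step satisfies $u_i^+\le\max(1,\ u_i+2hr_i+\beta_s)$. Unrolling this recursion gives
$$u_i\le1+\tfrac14+3\sum_shr_i ,$$
where the sum is over the steps so far. For $i\notin D_t$, this sum is at most $1/4$ through query $t$. Hence $u_i\le2$ and $w_i=1$. ∎

#### 6.2.1 Subsampled Black-Box Queries

**Theorem 6.5 (Composition).** Let $\tau\in(0,1]$, let $\ell$ be a sufficiently large constant multiple of $\ln(nT/(\varepsilon\delta\tau))$, and let $0<p\le1/(3\sigma^2)$. There is an $(\varepsilon,\delta)$-DP algorithm for $T$ adaptive black-box queries with values in the unit ball of $\mathbb R^k$ that has the following guarantee.

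Its answers can be coupled with independent standard Gaussian vectors $z_t$ so that, with probability at least $1-\delta$, some $D\subseteq V$ satisfies
$$|D|\le\frac{6\sigma^2\nu^2\,pT}{\tau^2}\qquad\text{and}\qquad y_t-\tau z_t\in\operatorname{Hull}(f_t^p,V,D)\quad\text{for all }t .$$
Its running time and number of oracle calls are polynomial in $n,k,T,1/\varepsilon,1/\delta$, and $1/\tau$. Between queries it keeps one number per item.

For $p=m/n$ and constant $\varepsilon$, the algorithm thus discards at most $\alpha n$ items once $n$ exceeds $\tilde O(m+\sqrt{mT/\alpha}/\tau)$.

*Proof.* Let $B=\nu/\tau$. Run Algorithm 1 with parameter $\delta/2$ on the queries $Bf_t^p$, and divide its answers by $B$. Our choice of $\ell$ meets the requirement of Section 5.

*Regularity and charges.* The multilinear extension $F(w)$ of $Bf^p$ equals $B\,\mathbb Ef(X)$, where $X$ contains each $i$ independently with probability $\pi_i=pw_i$. By continuity, we may assume that all $w_i>0$.

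Write $\partial_if(X)=f(X\cup i)-f(X\setminus i)$, and let $\partial_Sf$ be the iterated difference. In the orthonormal Fourier basis of the product measure [OD14, Chapter 8],
$$\hat f(S)=\prod_{i\in S}\sqrt{\pi_i(1-\pi_i)}\cdot\mathbb E\,\partial_Sf(X),\qquad\sum_S\|\hat f(S)\|^2\le1 .$$
Also $\partial_SF(w)=Bp^{|S|}\,\mathbb E\,\partial_Sf(X)$. Let $\theta=\sigma^2p/(1-p)$, so that $\theta\le\tfrac32\sigma^2p\le\tfrac12$. Then
$$\sigma^{2|S|}w^S\|\partial_SF(w)\|^2\le B^2\theta^{|S|}\|\hat f(S)\|^2 .$$
Multiplying by $2^{|S|}$ and summing shows that the query is $B$-regular. Since $s\theta^s\le\theta$ for all integers $s\ge0$,
$$\sum_i\operatorname{cost}_i(Bf^p,w)\le B^2\sum_S|S|\theta^{|S|}\|\hat f(S)\|^2\le B^2\theta .$$
Hence $|D_T|\le4TB^2\theta\le6\sigma^2\nu^2pT/\tau^2$. Theorem 6.1 now gives privacy and accuracy, with $D=D_T$, for the exact algorithm.

*Implementation.* The law of a step depends on $G$ only through $G_\emptyset$ and the Gram matrix $M_{ij}=\langle g_i,g_j\rangle$. Indeed, $r_i=M_{ii}$, and $\Sigma\xi$ is distributed as $\kappa\operatorname{diag}(c)M^{1/2}z$ for a standard Gaussian $z\in\mathbb R^V$.

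Let $\rho_l=\sigma^2p^2\chi_l^2/(\pi_l(1-\pi_l))$, which is at most $\theta$. For every $S$,
$$(g_i)_S=B\sigma p\chi_i\sqrt{\rho^S}\;\widehat{\partial_if}(S),$$
where both sides vanish if $i\in S$. Obtain $X'$ from $X$ by keeping the membership of each $l$ with probability $\rho_l$ and resampling it otherwise. This multiplies the Fourier coefficient at $S$ by $\rho^S$, so
$$M_{ij}=B^2\sigma^2p^2\chi_i\chi_j\;\mathbb E\langle\partial_if(X),\partial_jf(X')\rangle .$$

Thus $G_\emptyset$ and $M$ are means of bounded variables that we can sample. Averaging $\Lambda$ samples estimates them with expected Euclidean and Frobenius error $O(nB^2/\sqrt\Lambda)$. Projecting the estimate of $M$ onto the positive semidefinite cone does not increase its error.

Use these estimates in each step. By Fact 4.3, a polynomial $\Lambda$ satisfies the hypothesis of Lemma 6.4 with $\gamma=\delta/(8TK)$. On every dataset, the resulting view is then within total variation distance $\delta/8$ of the exact one. The additive privacy parameter and the failure probability are both at most $\delta/2+(1+e)\delta/8\le\delta$. ∎

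#### 6.2.2 Optimality

**Proposition 6.6.** Let $1\le m\le n$, $p=m/n$, and $k=n$. Suppose a $(1,0.01)$-DP algorithm satisfies the hull guarantee of Theorem 6.5, with $|D|\le n/4$, with probability at least $0.99$. Then $n\ge\sqrt{mT}/(9\tau)$.

*Proof.* Take $V=[n]$, and ask the query $f(X)=\mathbf 1_X/\sqrt{\max(1,|X|)}$ at every time. For $j\in A\subseteq V$, Jensen's inequality gives
$$f^p(A)_j\ge\frac p{\sqrt{1+m}}\ge a:=\frac{\sqrt{m/2}}n .$$
For $j\notin A$, this coordinate is zero. Let $\bar y$ and $\bar z$ be the averages over $t$, so that $\bar z_j\sim\mathcal N(0,1/T)$.

By averaging over items, there is a $j$ for which $\bar y_j\ge a+\tau\bar z_j$ with probability at least $0.74$ on $V$. On $V\setminus\{j\}$, we have $\bar y_j=\tau\bar z_j$ with probability at least $0.99$.

If $a\ge6\tau/\sqrt T$, the event $\bar y_j>a/2$ has probability at least $0.73$ on $V$ and at most $0.02$ on its neighbor. This contradicts privacy. Hence $a<6\tau/\sqrt T$, which gives the claim. ∎

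### 6.3 Space

Let $f$ take values in the unit ball, and let $\mathcal C\subseteq\mathbb R^k$ be a convex set of acceptable answers. We say that $f$ is *$(m,\alpha,\beta)$-resilient for $\mathcal C$ on $V$* if, with probability at least $1-\beta$ over $X\sim V_{m/n}$,
$$f(X')\in\mathcal C\quad\text{for every }X'\subseteq X\text{ with }|X\setminus X'|\le\alpha m .\tag{10}$$

**Theorem 6.7 (Black-box continual release).** Let $m\ge1$ and $\alpha,\eta\in(0,1/2)$. There is a number
$$N=\tilde O\!\left(\frac{m+\sqrt{mkT}}{(\alpha\eta)^4}\right),$$
independent of $\varepsilon$, such that the following holds whenever $n\ge N/\varepsilon$.

- **(a)** With suitable parameters, Algorithm 2 is $(\varepsilon,\delta)$-DP for all adaptive queries with values in the unit ball. It can be implemented in time polynomial in $n,k,T$, and $1/\delta$.
- **(b)** With probability at least $1-\delta$, it stores at most $2N$ items. Between queries it keeps one additional number per stored item.
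- **(c)** Suppose each $f_t$ is $(m,\alpha,\beta)$-resilient on $V$ for a convex set $\mathcal C_t$. This set may depend on earlier answers and is unknown to the algorithm. Then, with probability at least $1-T\beta/\eta-O(\delta)$, every answer $y_t$ is within distance $5\eta$ of $\mathcal C_t$.

The difficulty in (c) is that later queries depend on the stored sample. The next lemma shows that this sample lies inside a slightly larger one that is independent of the queries.

**Lemma 6.8.** Let $W\sim V_q$, and let $Y$ be the output of an $(\varepsilon_0,\delta_0)$-DP algorithm on $W$. Suppose $q^*=e^{\varepsilon_0}q\le1$. Then $(Y,W)$ can be coupled with a set $W^*\sim V_{q^*}$, independent of $Y$, so that $\Pr[W\not\subseteq W^*]\le n\delta_0$.

*Proof.* Order the items, and let $a_i=\Pr[i\in W\mid Y,\ W\cap[i-1]]$. To generate $(Y,W)$, draw $Y$ and independent uniform variables $U_i\in[0,1]$. Then, in order, put $i$ in $W$ when $U_i\le a_i$. Let $W^*=\{i:U_i\le q^*\}$. This set has the required law and is independent of $Y$. Moreover,
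$$\Pr[W\not\subseteq W^*]\le\sum_i\mathbb E(a_i-q^*)_+ .$$

Condition on $W\cap[i-1]$. Let $x_1$ and $x_0$ be the probabilities that $a_i>q^*$, given $i\in W$ and given $i\notin W$. This event is determined by $Y$, so privacy gives $x_1\le e^{\varepsilon_0}\min(x_0,x_1)+\delta_0$. Hence
$$\mathbb E(a_i-q^*)_+=qx_1-q^*\big(qx_1+(1-q)x_0\big)\le q\delta_0 .$$
Summing over $i$ finishes the proof. ∎

*Proof of Theorem 6.7.* Set
$$\varepsilon_0=\frac{\alpha\eta}4,\qquad\delta_0=\frac\delta n,\qquad\tau=\frac\eta{\sqrt k+\sqrt{2\ln(T/\delta)}} .$$
Take $\ell,\sigma,\nu$ from Theorem 6.5 with these parameters. Let $N$ be the least integer with
$$N\ge3\sigma^2m\qquad\text{and}\qquad\varepsilon_0N^2\ge6\sigma^2\nu^2mT/\tau^2 .$$
This $N$ has the stated size. Run Algorithm 2 with $p=m/N$ and $q=e^{-\varepsilon_0}N/n$, using the implementation from Theorem 6.5.

*Privacy.* By Fact 4.1, the algorithm is $(2q\varepsilon_0,q\delta_0)$-DP. Since $2q\varepsilon_0\le N/n\le\varepsilon$, this proves (a).

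*Space.* Apply Lemma 6.8 to the analyst's view $Y$. The expected sizes of $W$ and $W^*$ are at most $N$, and they differ by at most $\varepsilon_0N$. By a Chernoff bound, both sizes are within $\varepsilon_0N$ of their means, except with probability $4e^{-\varepsilon_0^2N/3}\le\delta$. This proves (b).

*Accuracy.* Theorem 6.5 gives a set $D\subseteq W$ with $|D|\le\varepsilon_0N$. So, except with probability $O(\delta)$, we have $W\subseteq W^*$, and the set $D^*=D\cup(W^*\setminus W)$ satisfies
$$|D^*|\le4\varepsilon_0N=\alpha\eta N .$$

Given $Y$, a rate-$p$ sample $X$ of $W^*$ has law $V_{m/n}$. We apply Markov's inequality and a union bound over $t$. Except with probability $T\beta/\eta$ over $(Y,W^*)$, condition (10) fails for each $f_t$ with probability at most $\eta$ over $X\sim W^*_p$. Markov's inequality also gives $\Pr_X[|X\cap D^*|>\alpha m]\le\eta$.

Now let $W\setminus D\subseteq A\subseteq W$. Then
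$$f_t^p(A)=\mathbb E_{X\sim W^*_p}\,f_t(X\cap A).$$
The integrand lies in the unit ball, and it lies in $\mathcal C_t$ with probability at least $1-2\eta$. By convexity, $f_t^p(A)$ is within $4\eta$ of $\mathcal C_t$. The same then holds for every point of $\operatorname{Hull}(f_t^p,W,D)$.

Finally, Gaussian concentration gives $\tau\|z_t\|\le\eta$ for all $t$, except with probability $\delta$. This proves (c). ∎

### 6.4 Node Privacy

Fix a graph $H$ with $d$ vertices, none of them isolated. Consider an insertion-only stream of $T$ batches of edges on at most $n$ nodes. Neighboring streams differ in one node and all its edges.

Let $\operatorname{cnt}_t$ be the number of copies of $H$ at time $t$, not necessarily induced. Let $\operatorname{heavy}_t(\zeta)$ be the number of those copies that contain a node lying in more than $\zeta$ copies.

**Theorem 6.9.** There is a polynomial-time $(\varepsilon,\delta)$-node-DP continual release algorithm whose outputs $y_t$ satisfy, with probability at least $1-\delta$ and for all $t$,
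$$0\le\operatorname{cnt}_t-y_t\le\min_{\zeta\ge1}\big\{\Gamma\zeta+\operatorname{heavy}_t(\zeta)\big\},\qquad\text{where}\quad\Gamma=\varepsilon^{-(d+1)}\log^{O(d)}\frac{nT}{\varepsilon\delta}.$$

*Proof.* First fix $\zeta\ge1$. We use the binary tree mechanism [DNPR10, CSS11]. For a time interval $I$, let $f_I(A)$ count the copies whose nodes lie in $A$ and whose last edge arrives during $I$. When a dyadic interval $I$ ends, submit $f_I/(\zeta\Lambda)$ to Algorithm 1, where
$$\Lambda^2=2^{d+1}\sigma^{2d}(1+\log_2T).$$

There are at most $2T$ queries. Each has a multilinear extension of degree at most $d$, with nonnegative coefficients that sum to at most $n^d$. So each is $B$-regular with $B=(n\sigma)^{O(d)}$, and $\ell=O_d(\log(nT/(\varepsilon\delta)))$ suffices. Only $n^{O(d)}$ entries of $G$ are nonzero, so a step takes polynomial time.

*Charges.* Let $x_I(S)$ count the copies completed during $I$ that contain the node set $S$. It bounds the derivative $\partial_S$ of the extension of $f_I$ at all weights. For a node $v$,
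$$\sum_{S\ni v}x_I(S)^2\le x_I(v)\sum_{S\ni v}x_I(S)=2^{d-1}x_I(v)^2 .$$
The dyadic intervals of a given length are disjoint. So if $v$ lies in at most $\zeta$ copies at time $t$, its total charge by then is at most
$$\frac{(1+\log_2T)\,\sigma^{2d}\,2^{d-1}\zeta^2}{(\zeta\Lambda)^2}=\frac14 .$$

Let $e_t(\zeta)$ be $\zeta\Lambda$ times the sum of the answers over the dyadic decomposition of $[1,t]$. By Theorem 6.1(b), it equals a number in $[\operatorname{cnt}_t-\operatorname{heavy}_t(\zeta),\ \operatorname{cnt}_t]$ plus Gaussian noise. The noise has standard deviation at most $\zeta\Lambda\nu\sqrt{1+\log_2T}$.

*Choosing the threshold.* Run this procedure for each of the $J=O(d\log n)$ powers of two $\zeta\in[1,2n^d]$, with parameters $(\varepsilon/J,\delta/(2J))$. Basic composition gives privacy.

With probability at least $1-\delta$, every run succeeds and all noise terms are at most $\Gamma\zeta/4$ in absolute value, for a $\Gamma$ of the stated size. Following [DFY+22], release
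$$y_t=\max_\zeta\big(e_t(\zeta)-\Gamma\zeta/4\big).$$
The term for $\zeta$ lies between $\operatorname{cnt}_t-\operatorname{heavy}_t(\zeta)-\Gamma\zeta/2$ and $\operatorname{cnt}_t$. Rounding an arbitrary $\zeta\in[1,n^d]$ up to a power of two gives the claim. Larger values of $\zeta$ cannot improve the minimum. ∎

## 7 Conclusion

Subsampling yields both privacy and small space for every adaptive sequence of bounded resilient estimators, with no private algorithm for the underlying problem. The cost of $T$ releases is $\sqrt{mT}$ in place of $m\sqrt T$.

Several questions remain. Our algorithms give approximate DP, and their logarithmic factors are large. The black-box algorithm runs in time polynomial in $1/\delta$ and uses polynomial workspace while answering a query. Proposition 6.6 concerns the vector-valued guarantee of Theorem 6.5, so we do not know whether Theorem 6.7 is optimal among polynomial-time algorithms. It would also be interesting to obtain error linear in $1/\varepsilon$ in Theorem 6.9.
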